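\documentclass[reqno,12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,mathrsfs,paralist}
\usepackage{times}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{The}{Theorem}[section]
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Pro}[The]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[The]{Definition}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\T{\mathbb T}
\def\bG{\mathbf G}
\def\bL{\mathbf L}
\def\sD{\mathscr D}
\def\cO{\mathcal O}
\def\cU{\mathcal U}
\def\fP{\mathfrak P}
\def\vep{\varepsilon}

\begin{document}
\title[A short proof of the Gevrey genericity of Arnold diffusion]{A short proof of the Gevrey genericity of Arnold diffusion in \emph{a priori} unstable Hamiltonian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

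\begin{abstract}
Chen and Cheng proved that Arnold diffusion takes place for an open and dense set of small Gevrey perturbations of a convex \emph{a priori} unstable Hamiltonian with two and a half degrees of freedom. We give a short proof of their theorem which uses neither Mather theory nor any transversality of invariant manifolds. An order argument on the invariant cylinder produces pseudo-orbits that use finitely many homoclinic orbits, and an arbitrarily small potential turns one of them into an orbit. The proof also removes the smallness restriction on the Gevrey parameter $\bL$.
\end{abstract}
\maketitle

\section{Introduction}

Let $\T=\R/\Z$. Our phase space is $\T^2\times\R^2$, with angles $q=(q_1,q_2)$, actions $p=(p_1,p_2)$ and symplectic form $\Omega=dq\wedge dp$. A function $H(q,p,t)$ of period $1$ in $t$ defines the system
$$\dot q=\partial_pH,\qquad \dot p=-\partial_qH .$$
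The problem of Arnold diffusion \cite{Ar} asks whether a typical small perturbation of an integrable system has orbits whose actions change by an amount independent of the size of the perturbation. The system is called \emph{a priori} unstable when its integrable part already has a normally hyperbolic invariant cylinder.

In finite smoothness, diffusion for such systems was established by Cheng and Yan \cite{CY04,CY09}, who built on Mather's variational theory \cite{Ma}. Their approach was developed further in \cite{Be08,BKZ}. Geometric approaches rely on the scattering map \cite{DLS,GLS} or on the separatrix map \cite{Tr}. Another geometric line, started by Moeckel \cite{Mo} and Le Calvez \cite{LC} and continued in \cite{GT,GM}, applies Birkhoff's theory of twist maps on the cylinder. It takes as given some maps of the cylinder, which in applications come from transverse homoclinic intersections. For analytic perturbations, Chen and de la Llave \cite{CL} obtained a drift whose length and threshold both depend on the direction of the perturbation. The recent preprint \cite{Gu} on analytic \emph{a priori} stable systems does not treat time-periodic perturbations.

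For Gevrey perturbations, Chen and Cheng \cite{CC} proved by variational methods that an open and dense subset of a whole ball gives orbits with a prescribed itinerary along the cylinder. The aim of this paper is a short proof of that theorem. We first recall the norm of Marco and Sauzin.

\begin{Def}[\emph{Gevrey norm} \cite{MS}]
For $\alpha>1$, $\bL>0$ and a compact domain $K$ of dimension $n$, the Banach space $\bG^{\alpha,\bL}(K)$ consists of the smooth functions $g$ with
$$\|g\|_{\alpha,\bL}:=\sum_{j\in\N^n}\frac{\bL^{|j|\alpha}}{(j!)^\alpha}\|\partial^jg\|_{C^0(K)}<\infty .$$
\end{Def}

Fix $1<\beta<\alpha$. The functions on $\T^n$ with bounds $|\partial^jg|\le C^{|j|+1}(j!)^\beta$ form an algebra that contains the trigonometric polynomials. It also contains non-negative cut-off functions, equal to $1$ on a given compact set and supported in a given neighborhood of it \cite[\S1.4 and \S8.4]{Ho}. This algebra lies in $\bG^{\alpha,\bL}(\T^n)$ for every $\bL>0$. We shall need nothing else about Gevrey functions.

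\subsection{Setup and main result}
Consider
$$H=H_0+H_1(q,p,t),\qquad H_0=h_1(p_1)+h_2(q_2,p_2),$$
where $H_0$ is of class $C^r$ for a real number $r>2$ and satisfies the hypotheses of \cite{CC}:
\begin{enumerate}[\bf(H1)]
\item $\partial_{pp}H_0$ is positive definite, and $H_0$ is superlinear in $p$.
\item The origin is a hyperbolic fixed point of the flow of $h_2$, and $q_2=0$ is the only maximum point of $h_2(\cdot,0)$.
\end{enumerate}
Fix $R>1$ and put $\sD_R=\T^2\times\bar B_R(0)\times\T$. Given $s>0$ and $y_1,\dots,y_k\in[-R+1,R-1]\times\{0\}$, we call an orbit \emph{diffusing} if $p(t_\ell)\in B_s(y_\ell)$ at some times $t_1<\dots<t_k$.

\begin{The}\label{main}
For all $\alpha>1$, $\bL>0$ and $s>0$ there is $\vep_0=\vep_0(H_0,\alpha,R,s,\bL)>0$ with the following property. For any $y_1,\dots,y_k$, the system $H_0+H_1$ has a diffusing orbit for all $H_1$ in an open and dense subset of the ball $\{\|H_1\|_{\alpha,\bL}<\vep_0\}$ of $\bG^{\alpha,\bL}(\sD_R)$.
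\end{The}

\begin{The}\label{main2}
The same holds with $\bG^{\alpha,\bL}(\sD_R)$ replaced by the space of potentials $\bG^{\alpha,\bL}(\T^2\times\T)$.
\end{The}

These are the two main theorems of \cite{CC}, without the restriction $\bL\le\bL_0(H_0,\alpha,R)$ imposed there.

\begin{Rem}[The domain of $H_1$]
Our orbits stay close to the compact set
$$K_R=\{(q,p,t):\ |p_1|\le R-1,\ h_2(q_2,p_2)=h_2(0,0)\}.$$
If $K_R\subset\operatorname{int}\sD_R$, as happens for all large $R$, they remain in $\sD_R$ for $t_1\le t\le t_k$. Otherwise $H_1$ must be continued beyond $\sD_R$ for the system to be defined near the separatrices, a point left implicit in \cite{CC}. In that case we fix any bounded linear $C^3$ extension operator that extends each function of $(q,t)$ by itself. If $\mathcal E$ is an arbitrary bounded extension operator, then $g\mapsto\mathcal E(g-g|_{p=0})+g|_{p=0}$ is one of this kind.
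\end{Rem}

Both theorems follow from the next one, which involves no such convention.

\begin{The}\label{density}
Let $s>0$ and let $\cO$ be an open neighborhood of $K_R$. There is $\vep_1=\vep_1(H_0,R,s,\cO)>0$ with the following property. If $\|H_1\|_{C^3(\cO)}<\vep_1$, then for any $\alpha>1$, $\bL>0$ and $y_1,\dots,y_k$ there are potentials $V\in\bG^{\alpha,\bL}(\T^2\times\T)$ of arbitrarily small norm such that $H_0+H_1+V$ has a diffusing orbit segment in $\cO$.
\end{The}

\subsection{Outline of this paper}
Having a diffusing orbit is an open condition, so only density needs proof. We may therefore perturb the system once more \emph{after} a pseudo-orbit has been found. Suppose that the errors of the pseudo-orbit can be made arbitrarily small, and that they occur along a fixed finite set of homoclinic orbits, each used once. Then the implicit function theorem gives a small potential that removes them. The homoclinic orbits need not be transverse, isolated or minimizing.

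This replaces the variational construction of connecting orbits in \cite{CC}. Aubry and Ma\~n\'e sets, weak KAM theory and the generic uniqueness of minimal measures are then not needed, and the dynamics on the cylinder is never perturbed. In place of total disconnectedness, we only need the minima of a barrier function to avoid two lines. Products of two one-variable cut-off functions achieve this. Thus we also avoid the Gevrey approximation and inverse function theorems, which are the source of $\bL_0$. Apart from textbook facts, the only dynamical result we quote is the $C^1$ persistence theorem for normally hyperbolic manifolds.

Section \ref{sec prelim} introduces the cylinder. Section \ref{sec twist} proves two lemmas on the twist map that it carries. Section \ref{sec barrier} finds heteroclinic orbits between nearby invariant circles. Section \ref{sec paths} constructs the pseudo-orbits, and Section \ref{sec proof} turns them into orbits. Two local estimates are proved in Appendix \ref{app}.

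Several ingredients are adapted from earlier work. The use of pseudographs to prove Birkhoff's theorem goes back to Katznelson and Ornstein \cite{KO}, and their use for diffusion to Bernard \cite{Be08}. The idea of studying the upper boundary of a reachable set is Birkhoff's, as used in \cite{Mo,LC,GT,GM}; among these, \cite{GM} is closest to Section \ref{sec paths}. Finding connections as critical points of a difference of generating functions is classical \cite{El,Be10}. The count in Proposition \ref{generic} is a reduced form of the argument of \cite{CY04,CC}, which parameterizes invariant circles by area. Steering an orbit with a potential is also a known device, see for example \cite{FR}. What we have not found elsewhere is its use in place of shadowing for this problem, together with Proposition \ref{drift}, which uses only the existence of connections.

\section{Preliminaries: the invariant cylinder}\label{sec prelim}

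We work in the setting of Theorem \ref{density}. Put $Y=R-1$. We may assume $h_2(0,0)=0$ and $r=2+\vartheta$ with $0<\vartheta\le1$.

By {\bf(H1)--(H2)}, for $q_2\ne0$ the equation $h_2=0$ has one positive and one negative root $p_2$. At each root $\dot q_2=\partial_{p_2}h_2$ has the sign of $p_2$, and both roots tend to $0$ with $q_2$. This gives an upper and a lower separatrix. Since $\partial^2_{p_2}h_2>0$, the eigenvectors at the origin are not vertical. Hence, after lifting $q_2$ to $\R$, the unstable and stable manifolds of the origin are $C^1$ graphs over $-1<q_2<1$.

Fix a box $\{|p_1|\le R,\ |p_2|\le M\}$ containing $K_R$ in its interior. Multiply $H_1$ by a fixed cut-off function that equals $1$ near $K_R$ and is supported in $\cO$ and in the box. Then change $h_1,h_2,H_1$ outside the box so that they become periodic in $p$, with a large period. The orbit we construct will stay where nothing has been changed. We assume that the modified perturbation satisfies $\|H_1\|_{C^3}<\vep$. For small $\vep$ we have $\partial_{pp}H>0$ in the box.

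Let $\Phi^t$ be the evolution from time $0$ to time $t$, and let $f=\Phi^1$. Write $x=(q_1,p_1)$ and $F_0(x)=(q_1+h_1'(p_1),p_1)$. Choose linear coordinates $(\xi,\eta)$ near the origin of the $(q_2,p_2)$-plane in which the time-one map of $h_2$ has linear part $\operatorname{diag}(\lambda^{-1},\lambda)$, $0<\lambda<1$. Fix numbers with
$$\lambda<\nu<\nu_1<1<\mu,\qquad \mu\nu^\vartheta<\nu_1,\qquad \mu\nu_1<1 .$$
We use the norm $\max(c|q_1|,|p_1|,|\xi|,|\eta|)$, where $c>0$ is so small that $\sup\|DF_0^{\pm1}\|<\mu$. Fix $\delta>0$ with
\begin{equation}\label{delta}
\lambda+\delta<\nu,\qquad \mu(\nu_1+\delta)<1,\qquad \mu+\delta<\nu^{-1}<\lambda^{-1}-\delta .
\end{equation}

Four further constants are chosen in the order $\rho,T,\kappa,\vep$. They depend only on $H_0,R,s,\cO$, and each of $\rho,\kappa,\vep$ is small in terms of the earlier choices. We write $o(1)$ for a quantity that tends to $0$ with $\vep$, uniformly in the perturbation. For small $\rho$ and $\vep$, on the set $N=\{|\xi|,|\eta|\le3\rho\}$ we have
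\begin{equation}\label{block}
\big\|Df^{\pm1}-\operatorname{diag}(DF_0^{\pm1},\lambda^{\mp1},\lambda^{\pm1})\big\|\le\delta ,
\end{equation}
and orbits starting in $N$ stay in $|q_2|<1/5$ for $|t|\le1$. The integer $T$ is so large that, for $h_2$, the time-$T$ image of the local unstable manifold $|\xi|\le\rho$ covers $|q_2|\le3/4$, and so does the time-$(-T)$ image of the local stable manifold $|\eta|\le\rho$.

A compact normally hyperbolic invariant manifold of a $C^1$ diffeomorphism persists under $C^1$-small perturbations, together with its local strong stable and unstable leaves, and all of them move little in the $C^1$ topology \cite[Theorem 4.1]{HPS}. For $\{q_2=p_2=0\}$, which is compact modulo the period in $p_1$, this reads as follows.

\begin{Pro}[\cite{HPS}]\label{nhim}
\begin{enumerate}[\rm(1)]
\item The map $f$ has an invariant $C^1$ graph $\Lambda$ over $x\in\T\times\R$, at $C^1$ distance $o(1)$ from $\{q_2=p_2=0\}$.
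\item Through each $b\in\Lambda$ passes a $C^1$ curve $W^u(b)=\{w^u(b,\xi):|\xi|\le\rho\}$, parameterized by the $\xi$-coordinate of $w^u(b,\xi)-b$. It is at $C^1$ distance $o(1)$ from the product of $\{x(b)\}$ with the local unstable manifold of $h_2$. The map $f^{-1}$ sends it into $W^u(f^{-1}b)$ and multiplies distances on it by at most $\nu$.
\item The same holds for curves $W^s(b)=\{w^s(b,\eta):|\eta|\le\rho\}$, with time reversed.
\end{enumerate}
\end{Pro}

The next two lemmas are of a standard kind; the second is an inclination lemma, compare \cite{Sa}. Because of the low regularity, we prove both in Appendix \ref{app}.

\begin{Lem}\label{lipschitz}
For each $\xi$, the map $b\mapsto w^u(b,\xi)-b$ has Lipschitz constant $o(1)$, and for $n\ge0$ the map $b\mapsto f^{-n}w^u(b,\xi)$ has Lipschitz constant at most $2\mu^n$. The same holds for $w^s$, with time reversed.
\end{Lem}

\begin{Lem}\label{passage}
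Let $a_i\to a$ and $f^{l_i}a_i\to b$ in $\Lambda$, with $l_i\to+\infty$. Let $z\in W^s(a)$ and $z'\in W^u(b)$. Then there are points $z_i\to z$ such that $f^{l_i}z_i\to z'$ and $|f^jz_i-f^ja_i|\le2\rho$ for $0\le j\le l_i$.
\end{Lem}

We identify $\Lambda$ with $\T\times\R$ through $x$ and put $F=f|_\Lambda$. Then $\|F-F_0\|_{C^1}=o(1)$. In particular $F$ is a twist map on $|p_1|\le Y$: the function $q_1\circ F$ is strictly increasing in $p_1$. Moreover, $F$ preserves the area form $\Omega|_\Lambda$ and the integral of $p\,dq$ over closed Lipschitz curves.

All our potentials will be taken from
$$\fP=\{V\in\bG^{\alpha,\bL}(\T^2\times\T):\ V=0\text{ for }|q_2|\le1/4\}.$$
We call $\{1/4<q_2<3/4\}$ the \emph{zone}. Adding $V\in\fP$ to $H$ does not change $f^{\pm1}$ on $N$. It therefore changes neither $\Lambda$, nor $F$, nor the curves $W^{u,s}(b)$.

\section{Pseudographs and invariant circles}\label{sec twist}

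We identify a function $\T\to\R$ with its graph in $\Lambda$. Inequalities between functions, strict or not, are meant at every point.

\begin{Def}
A \emph{pseudograph} is a $1$-periodic function $\psi:\R\to[-Y,Y]$ such that $\psi(\theta)-\kappa\theta$ is non-increasing. An \emph{invariant circle} is a $\kappa/2$-Lipschitz function $\gamma:\T\to[-Y,Y]$ with $F(\gamma)=\gamma$. We denote by $\Gamma_0$ the set of invariant circles $\gamma$ such that every invariant circle is either $\le\gamma$ or $\ge\gamma$.
\end{Def}

The invariant circles form a compact, possibly empty, set in the uniform norm $\|\cdot\|$, and the maximum and minimum of two of them are invariant circles. The set $\Gamma_0$ is compact and totally ordered. A pseudograph has oscillation at most $\kappa$. Adding a small \emph{tent} function of slopes $\pm\kappa/2$ to an invariant circle $\gamma<Y$ gives a pseudograph.

The supremum and the infimum of any non-empty family of pseudographs contained in a closed set $Z$ are again pseudographs contained in $Z$. So if $Z$ contains a pseudograph, it contains a largest one, which we denote by $Z^\uparrow$.

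\begin{Lem}\label{birkhoff}
Let $Z\subset\Lambda$ be a closed set that contains a pseudograph and satisfies $F(Z\cap\{|p_1|\le Y\})\subset Z$. If $Z^\uparrow\le Y-\kappa$, or if $Z\subset\{p_1\le Y\}$, then $Z^\uparrow$ is an invariant circle.
\end{Lem}

\begin{proof}
Let $\psi=Z^\uparrow$. Complete its graph by vertical segments at the discontinuities to get a Lipschitz curve $\hat\psi$. Lift this curve to the plane and order it from left to right, and downwards on vertical segments. If $z$ precedes $z'$, then $z'-z=(\Delta q,\Delta p)$ lies in the cone spanned by $(1,\kappa)$ and $(0,-1)$. Write $Fz'-Fz=(\Delta Q,\Delta P)$. With $\tau$ an average of $h_1''$ over a subinterval of $[-Y,Y]$, we have
\begin{equation}\label{cone}
\kappa\Delta Q-\Delta P=\kappa\Delta q-(1-\kappa\tau)\Delta p+o(1)|z'-z|>0 ,
\end{equation}
because the linear part takes the positive values $\kappa^2\tau$ and $1-\kappa\tau$ on the two generators.

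For $\theta\in\R$ let $z(\theta)$ be the first point of $\hat\psi$ whose image has abscissa $\theta$, and write $Fz(\theta)=(\theta,\psi_1(\theta))$. The point $z(\theta)$ advances with $\theta$. By \eqref{cone}, $\psi_1(\theta)-\kappa\theta$ is decreasing, and $Fz(\theta)$ is the highest point of $F(\hat\psi)$ over $\theta$. If $z(\theta)$ lies on a vertical segment, it is the upper end. Otherwise the twist would send the upper end to the right of $\theta$, and a still earlier point would be sent to abscissa $\theta$. So $z(\theta)$ lies in the closure of the graph of $\psi$, and $\psi_1\subset Z$. Either hypothesis gives $\psi_1\le Y$. Hence $\max(\psi,\psi_1)$ is a pseudograph in $Z$, and $\psi_1\le\psi$.

Thus the region above $\hat\psi$ is contained in the region above $F(\hat\psi)$. The integrals of $p\,dq$ over the two curves agree, so the difference of these regions has zero area. Therefore $F(\hat\psi)=\hat\psi$. The lifted map preserves the order of the lifted curve, since it commutes with translation by $(1,0)$. Fix an integer $j$ with $j\min_{[-Y,Y]}h_1''\ge4/\kappa$. Applying $F^{\pm j}$ to $z$ and $z'$ gives
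$$0\le\Delta q\pm j\tau\Delta p+o(1)|z'-z| ,$$
and so $|\Delta p|\le\frac\kappa2\Delta q$.
\end{proof}

The next lemma holds whatever the rotation numbers are. For this reason we need no generic assumption on $F$.

\begin{Lem}\label{band}
Let $\gamma_1\le\gamma_2$ be invariant circles, and let $U\subset\{\gamma_1(q_1)<p_1<\gamma_2(q_1)\}$ be an open set that meets an invariant circle $\gamma$. Then $\gamma_1<\gamma_2$, and for every $n$ the closure of $\bigcup_{j\ge n}F^j(U)$ contains an invariant circle $\ge\gamma_1$.
\end{Lem}

\begin{proof}
Let $U^*=\bigcup_{j\in\Z}F^j(U)$. By Poincar\'e recurrence, $U^*$ has the same closure as $\bigcup_{j\ge n}F^j(U)$.

\textbf{Step 1:} $U^*$ contains a non-contractible loop. Suppose not, and let $D$ be a component of $U^*$ that meets $\gamma$. Since $U^*$ has finite area, $F^l(D)=D$ for some $l\ge1$. The set $D$ lifts homeomorphically to an open set $\tilde D$ of finite area, which is preserved by some lift $G$ of $F^l$. On the lift of $\gamma$, the map $G$ induces an increasing homeomorphism $g$ of the $q_1$-axis. Applying the twist property $l$ times, we see that if $z\in\tilde D$ is strictly above $\gamma$, then so is $Gz$, and
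$$q_1(Gz)>g(q_1(z)).$$
Below $\gamma$ the opposite inequality holds.

Choose an open interval $J$ over which the lift of $\gamma$ lies in $\tilde D$, and on which either $g\ge\mathrm{id}$ or $g\le\mathrm{id}$. In the first case take a $G$-recurrent point $z\in\tilde D$ strictly above $\gamma$ with $q_1(z)\in J$. There is $\theta\in J$ with $q_1(z)<\theta<q_1(Gz)$. Since $g(\theta)\ge\theta$, induction gives $q_1(G^jz)>\theta$ for all $j\ge1$, which contradicts recurrence. In the second case take $z$ below $\gamma$ and reverse the inequalities.

\textbf{Step 2:} The loop meets every vertical line, so $\gamma_1<\gamma_2$, and it separates these two circles. Let $Z$ be the component of $\{\gamma_1\le p_1\le\gamma_2\}\setminus U^*$ that contains $\gamma_1$. It is closed, invariant and disjoint from $\gamma_2$. By Lemma \ref{birkhoff}, $Z^\uparrow\ge\gamma_1$ is an invariant circle. If one of its points were outside $\overline{U^*}$, adding a small tent there would give a larger pseudograph in $Z$. Hence $Z^\uparrow\subset\overline{U^*}$.
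\end{proof}

\begin{Cor}\label{limit}
Let invariant circles $\gamma_i$ converge to $\gamma$, with all $\gamma_i\ge\gamma$ or all $\gamma_i\le\gamma$. If some point of $\gamma$ lies on no $\gamma_i$, then every $\gamma_i$ is disjoint from $\gamma$, and $\gamma\in\Gamma_0$.
\end{Cor}

\begin{proof}
Suppose $\gamma_i\ge\gamma$; the other case is symmetric. Over the given point, some $\gamma_j$ passes strictly between $\gamma$ and $\gamma_i$. So $\gamma<\gamma_i$ by Lemma \ref{band}. Now let an invariant circle $\gamma'$ be strictly above $\gamma$ somewhere. Then some $\gamma_j$ passes strictly between $\gamma$ and $\max(\gamma,\gamma')$ there, and the same lemma gives $\gamma<\gamma'$.
\end{proof}

\section{Barrier functions and heteroclinic orbits}\label{sec barrier}

\subsection{Generating functions}
For an invariant circle $\gamma$ put $W^{u,s}(\gamma)=\bigcup_{b\in\gamma}W^{u,s}(b)$. In the next lemma $q$ is lifted to $\R^2$, with $\Lambda$ near $q_2=0$.

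\begin{Lem}\label{graphs}
For each invariant circle $\gamma$ there are $C^{1,1}$ solutions $u_\gamma^\pm$ of
\begin{equation}\label{HJ}
\partial_tu+H(q,\partial_qu,t)=0\quad\text{on }\{(q,t)\in\R^3:|q_2|<2/3\}
\end{equation}
that vanish at the origin and have the following properties.
\begin{enumerate}[\rm(1)]
\item Over $|q_2|<2/3$, the graph of $\partial_qu^-_\gamma(\cdot,t)$ is $\Phi^tW^u(\gamma)$ for $t\in[T,T+1]$, and the graph of $\partial_qu^+_\gamma(\cdot,t)$ is $\Phi^tW^s(\gamma)$ for $t\in[-T-1,-T]$.
\item Each of the translations $q_1\mapsto q_1+1$ and $t\mapsto t+1$ changes $u^-_\gamma$ and $u^+_\gamma$ by one and the same constant.
\item $\|du^\pm_\gamma-du^\pm_{\gamma'}\|\le C\|\gamma-\gamma'\|$, with $C$ independent of the circles and of the perturbation.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $S(\theta,\xi)=w^u((\theta,\gamma(\theta)),\xi)$ and $t\in[T,T+2]$. By Proposition \ref{nhim} and Lemma \ref{lipschitz}, for small $\kappa$ and $\vep$ the map $\Phi^t\circ S$ is as close as we wish, in the Lipschitz norm, to
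$$(\theta,\xi)\mapsto\big(\theta+th_1'(\gamma(0)),\ \gamma(0),\ \omega_t(\xi)\big).$$
Here $\omega_t$ parameterizes an arc of the unstable manifold of $h_2$ that covers $|q_2|\le3/4$. The $q$-component of this last map is a diffeomorphism onto a strip. By the Lipschitz inverse function theorem, the $q$-component of $\Phi^t\circ S$ is a bi-Lipschitz embedding, with uniform constants, whose image contains $|q_2|\le0.7$. So over $|q_2|<2/3$ the set $\Phi^tW^u(\gamma)$ is a graph $p=P(q,t)$, where $P$ is Lipschitz in $(q,t)$ and in $\gamma$. Since $W^u(\gamma)\subset fW^u(\gamma)$, we have $P(q,t+1)=P(q,t)$. We extend $P$ periodically in $t$.

Wherever $S$ is differentiable, invariance of $\Omega$ under $f^{-n}$ gives $|\Omega(\partial_\theta S,\partial_\xi S)|\le C\mu^n\nu^n\to0$. The remaining tangent direction of the graph in the extended phase space is that of the flow, which lies in the kernel of $d(p\,dq-H\,dt)$. Hence the Lipschitz form $P\,dq-H(q,P,t)\,dt$ is closed. Let $u^-_\gamma$ be its primitive, and define $u^+_\gamma$ in the same way. This gives \eqref{HJ}, (1) and (3).

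Both graphs contain the torus swept out by $\Phi^t\gamma$, which is a Lipschitz graph over $(q_1,t)$. Along its projection $d(u^-_\gamma-u^+_\gamma)=0$, so $u^-_\gamma-u^+_\gamma$ is constant there. As both differentials are periodic in $(q_1,t)$, this gives (2).
\end{proof}

\subsection{Heteroclinic orbits between invariant circles}
Put $m=2T+1$.

\begin{Def}
A \emph{jump} from an invariant circle $\gamma$ to an invariant circle $\gamma'$ is an orbit segment $e(t)$, $0\le t\le m$, such that $e(0)\in W^u(e^-)$ and $e(m)\in W^s(e^+)$ for some $e^-\in\gamma$ and $e^+\in\gamma'$, and which meets $\{q_2=1/2\}$ at a time in $[T,T+1)$.
\end{Def}

The points $e^\pm$ are determined by $e$, since $\mu\nu<1$. A jump is $o(1)$-close to an unperturbed orbit segment in $K_R$. It therefore crosses the zone exactly once, with $\dot q_2\ne0$. We call it \emph{positive} or \emph{negative} according to the sign of $\dot q_2$. Define the \emph{barrier function}
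$$B_{\gamma,\gamma'}(q_1,t)=u^-_\gamma(q_1,\tfrac12,t)-u^+_{\gamma'}(q_1,-\tfrac12,t).$$

\begin{Lem}\label{critical}
If $B_{\gamma,\gamma'}$ has a critical point, there is a positive jump from $\gamma$ to $\gamma'$. In particular, there is a positive jump from every invariant circle to itself.
\end{Lem}

\begin{proof}
By periodicity we may assume that the critical point has $t\in[T,T+1)$. There the covectors $\partial_qu^-_\gamma$ and $\partial_qu^+_{\gamma'}$ have the same $p_1$ and, by \eqref{HJ}, the same value of $H$. Both are close to the upper separatrix, where $\partial_{p_2}H>0$, so they coincide. We obtain a point of $\Phi^tW^u(\gamma)\cap\Phi^{t-m}W^s(\gamma')$, and the orbit through it at time $t$ is the required jump. Finally, $B_{\gamma,\gamma}$ is $\Z^2$-periodic by Lemma \ref{graphs}(2), so it has a minimum.
\end{proof}

Exchanging $\frac12$ and $-\frac12$ gives the same statements for negative jumps.

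\begin{Pro}\label{generic}
There are arbitrarily small $V\in\fP$ such that $H+V$ has the following property. If $\gamma\in\Gamma_0$ and the invariant circles $\gamma',\gamma''$ are close enough to $\gamma$, then there are jumps of both signs from $\gamma'$ to $\gamma''$.
\end{Pro}

\begin{proof}
Let $\cU$ be the open set of $V\in\fP$ with $\|H_1+V\|_{C^3}<\vep$. For $V\in\cU$ let $B^V_\gamma$ be the function $B_{\gamma,\gamma}$ of $H+V$. Recall that $\Gamma_0$ does not depend on $V$.

Let $\tau$ denote one of the two coordinates $q_1,t$, and let $\ell_j=\{\tau=j/4\}\subset\T^2$ for $0\le j\le3$. Call $V$ \emph{bad} for $\tau$ if, for some $\gamma\in\Gamma_0$, the function $B^V_\gamma$ attains its global minimum on each of the four lines $\ell_j$. Suppose that $V$ is bad for neither coordinate, and let $\gamma\in\Gamma_0$. Then the boundary of some unit square in $\R^2$ contains no minimum point of $B^V_\gamma$. By Lemma \ref{graphs}(3), for $\gamma',\gamma''$ near $\gamma$ the function $B_{\gamma',\gamma''}$ has a local minimum inside this square, and Lemma \ref{critical} gives a positive jump. Negative jumps are treated in the same way. So it suffices to show that the bad set for $\tau$ is closed in $\cU$ and has empty interior.

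\textbf{Step 1:} For $V,V'\in\cU$ we claim that
\begin{equation}\label{transport}
B^V_\gamma(q_1,t)-B^{V'}_\gamma(q_1,t)=-\int(V-V')\,dt ,
\end{equation}
where the integral is taken along some curve that crosses the zone, passes through $(q_1,\frac12)$ at time $t$, and satisfies $C^{-1}\le\dot q_2\le C$ and $|\dot q_1|\le C$.

Let $u,u'$ be the functions $u^-_\gamma$ of the two systems. On their graphs $|q_2|$ increases with time where $1/5\le|q_2|\le1/2$. So the points over $|q_2|\le1/4$ have never been in the zone, and $u=u'$ there. Subtracting the two equations \eqref{HJ} gives
$$(\partial_t+v\cdot\partial_q)(u-u')=-(V-V'),$$
where $v(q,t)$ is the average of $\partial_pH$ over the segment from $\partial_qu'$ to $\partial_qu$. For $1/4\le q_2\le1/2$ this segment is close to the upper separatrix, so $v$ obeys the stated bounds. Integrate along $\dot q=v$ from $q_2=1/4$ to $q_2=1/2$. Doing the same for $u^+_\gamma$ from $-1/2$ to $-1/4$ proves \eqref{transport}.

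In particular $B^V_\gamma$ depends continuously on $(\gamma,V)$. As $\Gamma_0$ is compact, the bad set is closed.

\textbf{Step 2:} Suppose that $V_0$ is an interior point of the bad set. Take Gevrey cut-off functions $\varphi,\chi\ge0$ on $\T$ such that $\varphi=1$ on $[-\frac1{10},\frac1{10}]$, $\operatorname{supp}\varphi\subset[-\frac18,\frac18]$, and $\chi\not\equiv0$ is supported near $\frac12$. We take $\operatorname{supp}\chi$ so short that $\tau$ varies by less than $\frac1{10}$ on a curve of Step 1 between $q_2=\frac12$ and any point of $\operatorname{supp}\chi$. For small $a\in\R^3$ put
$$V_a=V_0+\chi(q_2)\sum_{j=1}^3a_j\varphi(\tau-j/4),\qquad D_j(\gamma,a)=\min_{\ell_j}B^{V_a}_\gamma-\min_{\ell_0}B^{V_a}_\gamma .$$
By \eqref{transport}, the difference $B^{V_a}_\gamma-B^{V_{a'}}_\gamma$ vanishes on $\ell_0$. On $\ell_j$ it equals $-(a_j-a'_j)\int\chi\,dt$, and the integral is at least a constant $c_0>0$. Together with Lemma \ref{graphs}(3), this gives
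$$|D_j(\gamma,a)-D_j(\gamma,a')|\ge c_0|a_j-a'_j|,\qquad |D_j(\gamma,a)-D_j(\gamma',a)|\le C\|\gamma-\gamma'\| .$$
Each $V_a$ is bad, so there is $\gamma_a\in\Gamma_0$ with $D_j(\gamma_a,a)=0$ for $j=1,2,3$. It follows that $|a-a'|\le C\|\gamma_a-\gamma_{a'}\|$. The function $\gamma_a-\gamma_{a'}$ is $\kappa$-Lipschitz, is bounded by $2Y$, and does not change sign. Hence
$$|a-a'|^2\le C\|\gamma_a-\gamma_{a'}\|^2\le C'\Big|\int_\T\gamma_a-\int_\T\gamma_{a'}\Big| .$$
Let $a$ run over a regular grid of $n^3$ points in a fixed small cube. We get $n^3$ numbers in $[-Y,Y]$ whose mutual distances are at least a constant times $n^{-2}$. This is impossible for large $n$.
\end{proof}

From now on we add such a potential to $H_1$, so that $H$ itself has the property in Proposition \ref{generic}.

\section{Mechanism of diffusing pseudo-orbits}\label{sec paths}

\begin{Def}
Let $E$ be a finite set of jumps and let $n\ge1$. An \emph{$(E,n)$-path} is a finite sequence of points $x_i\in\Lambda\cap\{|p_1|<Y+\kappa\}$ in which each step is of one of two kinds:
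\begin{enumerate}[(1)]
\item an \emph{inner step}, $x_{i+1}=F(x_i)$;
\item an \emph{$e$-step} for some $e\in E$, which means $|x_i-e^-|<1/n$ and $|x_{i+1}-e^+|<1/n$.
\end{enumerate}
Each step of the second kind must be followed immediately by at least $n$ inner steps. For a pseudograph $\psi$, let $Z_{E,n}(\psi)$ be the closure of the set of endpoints of $(E,n)$-paths that start on $\psi$, and let $Z_E(\psi)=\bigcap_nZ_{E,n}(\psi)$.
\end{Def}

\begin{Pro}\label{drift}
For every pseudograph $\psi$ there is a finite set $E$ of positive jumps such that $Z_E(\psi)$ contains a pseudograph $\ge Y-2\kappa$. There is also a finite set $E$ of negative jumps such that $Z_E(\psi)$ contains a pseudograph $\le-Y+2\kappa$.
\end{Pro}

\begin{proof}
The change of variables $x\mapsto-x$ preserves our hypotheses and the class of pseudographs, and the two signs of jumps play the same role. So we prove only the first assertion. All jumps below are positive, and we omit $\psi$ from the notation.

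Suppose that the assertion fails. The closed sets $Z_{E,n}$ contain $\psi$, increase with $E$, decrease with $n$, and have the invariance required in Lemma \ref{birkhoff}. As $n\to\infty$, the pseudographs $\gamma_{E,n}:=Z_{E,n}^\uparrow$ decrease to a pseudograph in $Z_E$, which must be $\gamma_E:=Z_E^\uparrow$. By assumption $\gamma_E$ takes a value below $Y-2\kappa$. So for large $n$ we have $\gamma_{E,n}<Y-\kappa$, and $\gamma_{E,n}$ is an invariant circle. Hence $\gamma_E$ is one too. The family $(\gamma_E)$ increases with $E$. Therefore
$$\gamma:=\sup_E\gamma_E$$
is an invariant circle, and it is the uniform limit of an increasing sequence $\gamma_{E_i}$.

Let $e\in E$ satisfy $e^-\in Z_E$. A path that ends near $e^-$ can be continued by an $e$-step and $n$ inner steps. This gives the first of the following two facts, and the second follows from it by Lemma \ref{band}.
\begin{enumerate}[(a)]
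\item For each $n$ there is a neighborhood $U$ of $e^+$ with $F^n(U)\subset Z_{E,n}$.
\item Let $\gamma_1\le\gamma_2$ be invariant circles. If every neighborhood of $e^+$ contains a point that lies on an invariant circle and strictly between $\gamma_1$ and $\gamma_2$, then $\gamma_{E,n}\ge\gamma_1$ for all $n$, and so $\gamma_E\ge\gamma_1$.
\end{enumerate}

\textbf{Step 1:} Every point of $\gamma$ lies on some $\gamma_E$. Otherwise Corollary \ref{limit} shows that $\gamma_{E_i}<\gamma$ for all $i$ and that $\gamma\in\Gamma_0$. By Proposition \ref{generic} there is a jump $e$ from some $\gamma_{E_{i_0}}$ to $\gamma$. Put $E=E_{i_0}\cup\{e\}$. For each $i$, the circles $\gamma_{E_j}$ with $j$ large lie strictly between $\gamma_{E_i}$ and $\gamma$ and accumulate on $e^+$. So (b) gives $\gamma_E\ge\gamma_{E_i}$ for all $i$. Then $\gamma_E=\gamma$, a contradiction.

\textbf{Step 2:} By Lemma \ref{critical} there is a jump $e$ from $\gamma$ to itself. By Step 1 we can choose $E\ni e$ so large that both $e^-$ and $e^+$ lie on $\gamma_E$. By (a), adding to $\gamma_E$ a small tent at $F^n(e^+)$ gives a pseudograph in $Z_{E,n}$. So for large $n$ the invariant circle $\gamma_{E,n}$ misses $F^n(e^+)$, and hence misses $e^+$. Corollary \ref{limit} now shows that $\gamma_E<\gamma_{E,n}$ and that $\gamma_E\in\Gamma_0$.

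Among the circles $\gamma_{E,n}$ choose three, $\gamma_1<\gamma'<\gamma_2$, with $\gamma'$ so close to $\gamma_E$ that there is a jump $e'$ from $\gamma_E$ to $\gamma'$. By (b),
$$\gamma\ge\gamma_{E\cup\{e'\}}\ge\gamma_1>\gamma_E .$$
This is impossible, because $e^+$ lies on both $\gamma$ and $\gamma_E$.
\end{proof}

\section{Proof of the main results}\label{sec proof}

\subsection{Correcting finitely many jumps by a potential}

\begin{Lem}\label{closing}
Let $E$ be a finite set of jumps. For $e\in E$ let $a_e$ and $b_e$ be points close enough to $e(0)$ and $e(m)$, respectively. Then there is $V\in\fP$ such that the time-$m$ map of $H+V$ sends $a_e$ to $b_e$ for every $e\in E$. Moreover, $\|V\|_{\alpha,\bL}\to0$ as all $a_e\to e(0)$ and $b_e\to e(m)$.
\end{Lem}

\begin{proof}
It suffices to show that the derivative at $V=0$ of $V\mapsto(\Phi^m_{H+V}(e(0)))_{e\in E}$ is onto. The implicit function theorem then applies on a finite-dimensional subspace of $\fP$.

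Let $q_e(t)$ be the projection of $e$ to $\T^2$, and let $X_e(t)$ be the first variation of $e$ caused by $V$, with $X_e(0)=0$. If $\zeta_e=(\zeta_e^q,\zeta_e^p)$ solves the linearized equations along $e$, then $\frac d{dt}\Omega(X_e,\zeta_e)=\partial_qV\cdot\zeta^q_e$. So if the derivative is not onto, there are such solutions $\zeta_e$, not all zero, with
\begin{equation}\label{annihilate}
\sum_{e\in E}\int_0^m\partial_qV(q_e(t),t)\cdot\zeta^q_e(t)\,dt=0\qquad\text{for all }V\in\fP .
\end{equation}
The space $\fP$ contains the products of trigonometric polynomials with Gevrey cut-off functions of $q_2$ supported in the zone. By approximation, \eqref{annihilate} holds for every $C^1$ function $V$ with compact support in the zone.

Inside the zone, each curve $(q_e(t),t\bmod1)$ is an embedded arc. If two of these arcs meet with the same velocity, the momenta also agree there, because $\partial_{pp}H>0$. The two jumps then lie on one orbit up to an integer shift of time, and they coincide because both cross $q_2=\frac12$ during $[T,T+1)$. So the arcs of distinct jumps meet only at isolated points.

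Thus for each $e$ there is a short open time interval $I$ during which its arc lies in the zone and meets no other arc. For $g\in C_c^\infty(I,\R^2)$, let $V$ be the function $g(t)\cdot(q-q_e(t))$, cut off close to the arc. Then \eqref{annihilate} becomes $\int_Ig\cdot\zeta_e^q\,dt=0$, so $\zeta^q_e=0$ on $I$. The linearized equation for $\zeta_e^q$ now gives $\partial_{pp}H\,\zeta^p_e=0$ on $I$. Hence every $\zeta_e$ is zero, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{density}}

\textbf{Step 1:} \emph{Paths that go up and down.} Start from $\psi_0\equiv-Y$ and apply Proposition \ref{drift} $2k$ times. We get finite sets $E_i$ and pseudographs $\psi_i\subset Z_{E_i}(\psi_{i-1})$ for $1\le i\le2k$. For odd $i$ the jumps in $E_i$ are positive and $\psi_i\ge Y-2\kappa$. For even $i$ they are negative and $\psi_i\le-Y+2\kappa$. The finite set $E=\bigcup E_i$ is now fixed.

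For every $n$ there is an $(E,n)$-path made of $2k$ consecutive \emph{legs} with the following properties: the $i$-th leg is an $(E_i,n)$-path, and its two endpoints have $p_1$ at distance less than $3\kappa$ from opposite ends of $[-Y,Y]$. To see this, choose the legs from the last to the first. All the conditions persist if we move the first point of a path slightly, together with the inner steps that follow it. So a path that starts on $\psi_i$ can be restarted from the endpoint of a suitable $(E_i,n)$-path that starts on $\psi_{i-1}$.

\textbf{Step 2:} \emph{Using each jump once.} If one leg contains two $e$-steps $x_i\to x_{i+1}$ and $x_j\to x_{j+1}$ with $i<j$, replace the part from $x_i$ to $x_{j+1}$ by the single $e$-step $x_i\to x_{j+1}$. After finitely many such changes no leg uses a jump twice.

If the whole path still uses a jump twice, choose two $e$-steps as above with $j-i$ minimal over all $e\in E$. Since $e$ has a definite sign, they lie in different legs of the same parity, so a whole leg lies between them. In this case keep only the cycle $x_{i+1}\to\dots\to x_j\to x_{i+1}$, whose last step is an $e$-step.

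We now have either a path with $2k$ legs or a cycle that contains a leg. In both cases each jump is used at most once.

\textbf{Step 3:} \emph{The orbit.} Replace each maximal run of inner steps by an orbit segment of $f$ that stays within $2\rho$ of it, as follows. A run between an $e$-step and an $e'$-step has length at least $n$. By Lemma \ref{passage} we can choose its segment to start near $e(m)$ and to end near $e'(0)$. For the first run of a path, which may be a single point, use the backward orbit of a point near $e'(0)$ on the unstable curve of its last point. For the last run use a stable curve in the same way. A path with only inner steps is already an orbit. Since $E$ is finite, all the distances to the points $e(0)$ and $e(m)$ tend to $0$ as $n\to\infty$.

For large $n$, Lemma \ref{closing} gives an arbitrarily small $V\in\fP$ such that $H+V$ carries the end of each segment to the start of the next one in time $m$. The segments lie in $N$, so $V$ does not affect them. We obtain an orbit of $H+V$, which is periodic in the case of a cycle. It stays within $C_0(\rho+\kappa)$ of $K_R$, where $C_0$ depends only on $H_0$ and $R$. For small $\rho$ and $\kappa$ it therefore lies in $\cO$, in the region not affected by the modifications of Section \ref{sec prelim}.

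\textbf{Step 4:} \emph{The itinerary.} Consider the points of the orbit that correspond to the points of one leg. They satisfy $|p_2|\le C_0\rho$. Consecutive ones are at most $m$ units of time apart, so their values of $p_1$ differ by $o(1)$. The first and the last value are within $3\kappa+2\rho$ of opposite ends of $[-Y,Y]$. Hence, if $\rho,\kappa,\vep$ are small in terms of $s$, the orbit enters every ball $B_s(y_\ell)$ during every leg. In both cases of Step 2 it runs through legs during $k$ disjoint time intervals. Choosing $t_\ell$ in the $\ell$-th interval shows that the orbit is diffusing.

The total potential added to the original system is the sum of those given by Proposition \ref{generic} and Lemma \ref{closing}, and both are arbitrarily small. \qed

\subsection{Proof of Theorems \ref{main} and \ref{main2}}
Let $\cO=\operatorname{int}\sD_R$ if this set contains $K_R$, and let $\cO$ be the whole space otherwise. Since $\|H_1\|_{C^3(\cO)}\le C\|H_1\|_{\alpha,\bL}$, we can choose $\vep_0$ so that Theorem \ref{density} applies throughout the ball of radius $\vep_0$. Consider the set of $H_1$ in this ball for which there is a diffusing orbit segment in $\cO$. It is open, because orbit segments depend continuously on the vector field. It is dense by Theorem \ref{density}, because a potential belongs to both function spaces and has the same norm in each. \qed

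\appendix
\section{Two estimates from normally hyperbolic theory}\label{app}

We lift $x$ to $\R^2$, so that $N$ is convex. It contains the $2\rho$-neighborhood of $\Lambda$.

\begin{proof}[Proof of Lemma \ref{lipschitz}]
Let $z=w^u(b,\xi)$ and $z'=w^u(b',\xi)$, and let a subscript $n$ denote the image under $f^{-n}$. Then $|b_n-b'_n|\le\mu^n|b-b'|$, while $|z_n-b_n|$ and $|z'_n-b'_n|$ are at most $\nu^n\rho$. Put $d_n=(z_n-z'_n)-(b_n-b'_n)$. Let $A_n$ and $A'_n$ be the averages of $Df^{-1}$ over the segments $[z_n,z'_n]$ and $[b_n,b'_n]$. Then
$$d_{n+1}=A_nd_n+r_n,\qquad r_n=(A_n-A'_n)(b_n-b'_n).$$
As $Df^{-1}$ is uniformly $\vartheta$-H\"older, $\|A_n-A'_n\|\le C\nu^{\vartheta n}$. We also have $|r_n|\le o(1)|b_n-b'_n|$. Indeed, $b_n-b'_n$ makes an angle $o(1)$ with the $x$-plane, $Df^{-1}$ acts on this plane as $DF_0^{-1}(x)+o(1)$, and the $x$-projections of the two segments are $o(1)$ apart. Since $\mu\nu^\vartheta<\nu_1$, we get
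$$M_1:=\sup_n\nu_1^{-n}|r_n|\le\sup_n\,(\mu/\nu_1)^n\min\{o(1),C\nu^{\vartheta n}\}\,|b-b'|=o(1)|b-b'| .$$

The number $M_2=\sup_n\nu_1^{-n}|d_n|$ is finite, and the $\xi$-component of $d_0$ is zero. Using \eqref{block}, we read the recursion forwards for the $\xi$-component and backwards for the others:
$$|d^{\,\xi}_{n+1}|\le\big((\lambda+\delta)M_2+M_1\big)\nu_1^n,\qquad |d^{\,x,\eta}_n|\le\mu\big((\nu_1+\delta)M_2+M_1\big)\nu_1^n .$$
By \eqref{delta} this gives $M_2\le CM_1=o(1)|b-b'|$, and both assertions follow.
\end{proof}

For $b=b'$ we have $r_n=0$, and the last paragraph gives a uniqueness statement: $w^u(b,\xi)$ is the only point $z$ such that $z-b$ has $\xi$-coordinate $\xi$ and $|z_n-b_n|\le\nu^n\rho$ for all $n\ge0$.

\begin{proof}[Proof of Lemma \ref{passage}]
Write $z=w^s(a,\eta)$ and $z'=w^u(b,\xi)$. Fix $i$ and put $\zeta_j=f^jw^s(a_i,\eta)$, so that $|\zeta_j-f^ja_i|\le\nu^j\rho$. By \eqref{delta} and \eqref{block}, on $N$ the derivative $Df$ preserves the cone $\{v:|v|=|v^\xi|\}$ and expands its vectors by at least $\nu^{-1}$. Consider a curve through $\zeta_j$ that is tangent to this cone and is a graph over the $\xi$-interval of radius $\rho$ centered at $\zeta_j$. It lies in $N$, and its image contains a curve of the same kind through $\zeta_{j+1}$. Starting from a straight segment through $\zeta_0$, we obtain a point $z_i$ such that $f^{l_i}z_i-\zeta_{l_i}$ has $\xi$-coordinate $\xi$ and
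$$|f^jz_i-\zeta_j|\le\nu^{l_i-j}\rho\qquad(0\le j\le l_i).$$
Thus $|f^jz_i-f^ja_i|\le(\nu^j+\nu^{l_i-j})\rho\le2\rho$, and $z_i\to z$. If $z''$ is a limit point of $f^{l_i}z_i$, then $z''-b$ has $\xi$-coordinate $\xi$, and $|f^{-n}z''-f^{-n}b|\le\nu^n\rho$ for all $n\ge0$. By the uniqueness statement, $z''=z'$.
\end{proof}

\end{document}
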